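\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\title{The Canonical Higher Gerbes of a Perfect Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\O{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\cM{\mathcal{M}}
\def\fG{\mathfrak{G}}
\def\fg{\mathfrak{g}}
\def\GL{\mathrm{GL}}
\def\Perf{\mathrm{Perf}}
\def\Vect{\mathrm{Vect}}
\def\Grb{\mathrm{Grb}}
\def\DD{\mathrm{DD}}
\DeclareMathOperator{\tel}{tel}
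\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\begin{abstract}
To every perfect complex on a complex space and every $p\geq1$ we attach a holomorphic $(2p-2)$-gerbe with connective structure that refines the $p$-th Chern class. Once normalized, it is unique up to a contractible choice. In particular, coherent sheaves on arbitrary complex manifolds have Chern classes in integral Deligne and Bott--Chern cohomology. The proof computes the Deligne cohomology of the stack of perfect complexes. We also prove a Riemann--Roch theorem without denominators and decide which holomorphic gerbes with connection on a Stein group are multiplicative.
\end{abstract}

\maketitle

\section{Introduction}

The determinant of a holomorphic vector bundle is a line bundle representing its first Chern class, and by Knudsen and Mumford \cite{KM} it extends to all perfect complexes. Upmeier \cite{Up} found a counterpart for the second Chern class. He attached a holomorphic $2$-gerbe to each holomorphic vector bundle $E\to X$ and, for algebraic $X$, identified its class with the Beilinson--Chern class of $E$. In Theorem~\ref{thm:gerbes} we remove the restrictions on the degree, on $E$ and on $X$, and we show that the resulting gerbes are as rigid as the determinant.

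The essential step is the passage from bundles to complexes. On a projective manifold every coherent sheaf has a finite resolution by vector bundles. Voisin \cite{Voi} showed that this fails for the ideal sheaf of a point on a generic complex torus of dimension at least three. So the construction has to work with local resolutions, which are glued only up to homotopy.

Here is what was known. For vector bundles, Chern classes in integral Deligne cohomology go back to Beilinson \cite{Bei,EV}. Their geometry in degree four was studied by Brylinski and McLaughlin \cite{BM}, and Upmeier's multiplicative gerbe was extended to connected reductive groups by Tellez-Dominguez \cite{TD}. For coherent sheaves there are classes in integral singular cohomology \cite{AH}, in Hodge and de Rham cohomology \cite{TT,GMTZ,CS}, and in Bott--Chern cohomology with real coefficients \cite{BSW}. The closest results are those of Grivaux \cite{Gri} and Wu \cite{Wu}, who construct classes in \emph{rational} Deligne and Bott--Chern cohomology on \emph{compact} manifolds. Both raise the question of integral classes. Mere existence of such classes should also be accessible by Gillet's method \cite{Gil}, although we have not found this carried out; see \cite{Cl} for another $K$-theoretic approach to Deligne cohomology. Our method classifies all natural gerbes, with no additivity assumed.

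We describe the results in the order in which they are proved. Section~\ref{sec:gerbes} fixes the language. An $m$-gerbe of \emph{weight} $p$ is a holomorphic $m$-gerbe with $p-1$ layers of holomorphic connective data. It is classified by $H^{m+2}(X,\Z(p)_D)$. A gerbe depending naturally on a perfect complex of rank $r$ is a gerbe on the stack $\Perf_r$ of such complexes. After some preparation in Section~\ref{sec:cohom}, we determine all of these in Section~\ref{sec:perf}.

\begin{theorem}\label{thm:perf}
Let $r\in\Z$ and $p\geq1$. Then $H^*(\Perf_r;\Z)=H^*(BU;\Z)=\Z[c_1,c_2,\dots]$ and
\[
H^k(\Perf_r,\Z(p)_D)\cong
\begin{cases}
H^k(BU;\Z)&(k\geq 2p),\\
H^{k-1}(BU;\C/\Z)&(k<2p).
\end{cases}
\]
\end{theorem}

The statement on integral cohomology is known for the algebraic stack \cite{Bl}. Deligne cohomology is not invariant under homotopies parametrized by $\C$, so we use homotopies parametrized by $\PP^1$. This idea is taken from \cite{Gri,AHI}. For the stack of algebraic vector bundles, a computation without $\mathbb A^1$-invariance is in \cite{AI}.

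In Section~\ref{sec:canonical} we deduce the main result. For $k>0$ put $\O^{-k}=\O^k[1]$.

\begin{theorem}\label{thm:gerbes}
Let $p\geq1$. Every perfect complex $E$ on a complex space $X$, and hence every coherent sheaf on a complex manifold, has a holomorphic $(2p-2)$-gerbe $\fG_p(E)$ of weight $p$. Its class $c_p^D(E)\in H^{2p}(X,\Z(p)_D)$ and the gerbe itself have the following properties.
\begin{enumerate}
\item $\fG_p(f^*E)\cong f^*\fG_p(E)$, coherently in $f$ and $E$.
\item The topological Dixmier--Douady class is $c_p(E)$.
\item For vector bundles, $c_p^D$ is the Beilinson--Chern class and $\fG_2$ is Upmeier's $2$-gerbe. For all $E$ we have $\fG_1(E)\cong\det E$.
\item $c^D(E)=c^D(E')c^D(E'')$ for every exact triangle $E'\to E\to E''$, and the usual universal formulas for tensor products hold.
\item Consider natural $(2p-2)$-gerbes of weight $p$ on complexes of rank $r$, equipped with a natural trivialization on the complexes $V\oplus\O^{r-p+1}$, where $V$ is a vector bundle of rank $p-1$. The space of these is homotopy equivalent to the discrete group $\Z$, with generator $\fG_p$.
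\item No natural gerbe of weight $p+1$ has topological class $c_p$.
\end{enumerate}
The classes $c_p^D$ lift canonically to integral Bott--Chern cohomology, where \textup{(4)} continues to hold.
\end{theorem}

Upmeier's construction rests on a criterion for multiplicativity over Stein groups \cite[Theorem~2]{Up}. It is correct for reductive groups, but in general a further condition is needed. Section~\ref{sec:mult} gives the exact statement.

\begin{theorem}\label{thm:mult}
A holomorphic gerbe with connection on a Stein group $G$ admits a multiplicative structure with connection if and only if its topological class is the transgression of some $x\in H^4(BG;\Z)$ whose image in $H^4(BG;\C)$ is the Chern--Weil class of an invariant quadratic form on the Lie algebra of $G$. The condition on $x$ cannot be omitted.
\end{theorem}

Section~\ref{sec:appl} applies Theorem~\ref{thm:gerbes} to compact manifolds. Let $P_d$ be Jouanolou's integral power series, recalled in \eqref{Pd}.

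\begin{theorem}\label{thm:RR}
On compact complex manifolds the following hold.
\begin{enumerate}
\item Let $i\colon Z\to X$ be a submanifold of codimension $d\geq1$ with normal bundle $N$, and let $E$ be a coherent sheaf on $Z$. Then, in integral Deligne cohomology,
\[
c^D(i_*E)=1+i_*P_d(N,E).
\]
\item The classes $c^D$ are the only Chern classes for coherent sheaves in integral Deligne cohomology that commute with derived pullback, satisfy the Whitney formula and extend those of vector bundles. The same is true rationally, so they refine the classes of \cite{Gri}.
\end{enumerate}
\end{theorem}

The uniqueness theorem of \cite{Gri} assumes Riemann--Roch for embeddings. Part (2) does not.

\subsection*{Notation}
Complex spaces are Hausdorff and second countable, and may be non-reduced. We write $\Omega^q$ for the sheaf of holomorphic (K\"ahler) $q$-forms and $\Omega^{<p}$, $\Omega^{\geq p}$ for the truncations of the de Rham complex. Pullbacks and tensor products of perfect complexes are derived. The shift $E[1]$ raises homological degree by one. A commutative monoid is an $E_\infty$-monoid.

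\section{Holomorphic Higher Gerbes and Connections}\label{sec:gerbes}

\subsection{Stacks}
We work on the site of complex spaces with open coverings. No argument changes if one uses complex manifolds instead. By a \emph{stack} we mean any presheaf $\cX$ of $\infty$-groupoids; descent will not be needed. Limits and colimits are formed objectwise, in the homotopy sense. The \emph{stalk} of $\cX$ at $x\in X$ is the colimit of $\cX(U)$ over the neighborhoods $U$ of $x$.

For a bounded below complex $F$ of abelian sheaves on the site, put
\[
R\Gamma(\cX,F)=\lim_{X\to\cX}R\Gamma(X,F)=R\mathrm{Hom}(\Z[\cX],F),
\]
where $\Z[\cX]$ is the sheafified chain complex of $\cX$. This functor turns colimits into limits. By the second description, it inverts every map that is an integral homology isomorphism on all stalks.

Let $\Perf(X)$ be the $\infty$-groupoid of perfect complexes on $X$, and let $\Vect(X)$ be the groupoid of vector bundles. A subscript fixes the rank, and cohomology is the product over all ranks. For a complex Lie group $G$ let $BG$ be the realization of its nerve $[n]\mapsto G^n$. The map $B\GL_m\to\Vect_m$ is an equivalence on stalks.

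\subsection{Deligne Cohomology. Higher Gerbes}
For $p\geq1$ the Deligne complex is
\[
\Z(p)_D=\bigl(\Z\xrightarrow{(2\pi i)^p}\O\to\cdots\to\Omega^{p-1}\bigr)\simeq\bigl(\O^*\xrightarrow{d\log}\Omega^1\to\cdots\to\Omega^{p-1}\bigr)[-1].
\]
It has natural products \cite[\S1]{EV} and lies in an exact triangle
\begin{equation}\label{triangle}
\Z(p)_D\longrightarrow\Z\longrightarrow\Omega^{<p}.
\end{equation}
Replacing $\Omega^{<p}$ by its sum with the conjugate complex gives the integral Bott--Chern complex $\Z(p)_{BC}$. It also has natural products, and it maps to $\Z(p)_D$ \cite{Sch,Wu}.

\begin{definition}
The space $\Grb^m_p(\cX)$ of \emph{holomorphic $m$-gerbes of weight $p$} on $\cX$ is the Dold--Kan space of $R\Gamma(\cX,\Z(p)_D)[m+2]$. Thus
\[
\pi_i\Grb^m_p(\cX)=H^{m+2-i}(\cX,\Z(p)_D).
\]
The component of a gerbe is its \emph{Dixmier--Douady class}, and the image of this in $H^{m+2}(\cX;\Z)$ is its \emph{topological class}.
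\end{definition}

On a complex space such a gerbe is represented by a \v Cech cocycle $(g,A^1,\dots,A^{p-1})$. Here $g$ is an $(m+1)$-cochain in $\O^*$ and $A^j$ is an $(m+1-j)$-cochain in $\Omega^j$. See \cite{Gaj} for a geometric description. If $m=p=2$, the cocycle defines a bundle $2$-gerbe with connection in the sense of \cite[Section~6]{Up}. Its submersion is the open cover, its gerbe is trivial, its product is the trivial line bundle with connection $d+A^1$, and its associator is $g$.

A gerbe on $\Perf$ is called a \emph{natural gerbe}. It assigns a gerbe to each perfect complex, compatibly with pullbacks, quasi-isomorphisms and all higher homotopies.

\section{Cohomological Theory on Stacks}\label{sec:cohom}

\subsection{Homotopies}
Two maps $\cX\to\cY$ are \emph{homotopic} if they are joined by a finite chain of maps $\cX\times\PP^1\to\cY$, evaluated at $0$ and $\infty$.

\begin{lemma}\label{lem:homotopy}
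Homotopic maps induce the same map on $H^*(-,F)$ for $F=\Z$ and for $F=\Omega^q$, $q\geq0$.
\end{lemma}

\begin{proof}
It suffices to show that $i_0^*,i_\infty^*\colon R\Gamma(X\times\PP^1,F)\to R\Gamma(X,F)$ are homotopic, naturally in $X$. We can then take the limit over all $X\to\cX$. For $F=\Z$, choose a path from $0$ to $\infty$. For $F=\Omega^q$, both maps factor through the natural projection to $R\Gamma(X\times\PP^1,\pr_X^*\Omega^q_X)$. On this complex, both are left inverse to the pullback from $R\Gamma(X,\Omega_X^q)$. That pullback is a quasi-isomorphism because $R\Gamma(\PP^1,\O)=\C$.
\end{proof}

\begin{definition}
A map $\cX\to\cY$ is a \emph{Hodge equivalence} if, for every stack $\mathcal T$, the map $\cX\times\mathcal T\to\cY\times\mathcal T$ induces isomorphisms on $H^*(-,F)$ for $F=\Z$ and for all $F=\Omega^q$.
\end{definition}

Hodge equivalences satisfy two-out-of-three and are stable under finite products and under colimits. They include all stalkwise homology isomorphisms, by the K\"unneth theorem. By Lemma~\ref{lem:homotopy} they include all maps with a homotopy inverse, and they are stable under homotopy.

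Fix a map $s\colon\O(-1)\to\O$ on $\PP^1$ that vanishes at $0$, and trivialize $\O(-1)$ at $0$ and $\infty$ so that $s(\infty)=1$.

\begin{lemma}\label{lem:scaling}
Let $E\colon\cX\to\Perf$ be a map, and let $\mathcal A\subset\Perf$ be a substack closed under tensoring with line bundles. Let $\mathcal H$ be the stack of triples $(x,W,\phi)$ with $x\in\cX$, $W\in\mathcal A$ and $\phi\colon W\to E(x)$. Then the projection $\mathcal H\to\cX\times\mathcal A$ and its zero section are Hodge equivalences.
\end{lemma}

\begin{proof}
The family $(x,W\otimes\O(-1),\phi\otimes s)$ is a homotopy from $(x,W,0)$ to $(x,W,\phi)$.
\end{proof}

\subsection{Classifying Stacks}
The next lemma is the holomorphic form of Bott's theorem \cite{Bott}. We recall his argument.

\begin{lemma}\label{lem:bott}
Let $G$ be a Stein group with Lie algebra $\fg$. Then, naturally in $G$,
\[
H^k(BG,\Omega^q)\cong H^{k-q}_{\mathrm{hol}}(G,S^q\fg^*),
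\]
where the right side is group cohomology with holomorphic cochains. If $G$ is reductive, this vanishes for $k\neq q$.
\end{lemma}

\begin{proof}
By Cartan's Theorem B, the left side is computed by the cosimplicial group $\Omega^q(G^n)$. Write $G^n=G^{n+1}/G$ and trivialize the cotangent bundle of $G^{n+1}$ by Maurer--Cartan forms. This gives
\[
\Omega^q(G^n)=\bigl(\O(G^{n+1})\otimes\Lambda^qC^n\bigr)^G,\qquad C^n=\ker\bigl(\textstyle\sum\colon(\fg^*)^{n+1}\to\fg^*\bigr).
\]
The normalized complex of $C^\bullet$ is $\fg^*$ in degree one. By the Dold--Puppe d\'ecalage formula, the cohomology of $\Lambda^qC^\bullet$ is $S^q\fg^*$ in degree $q$. Since $\GL(\fg)$ is reductive, this complex is equivariantly homotopy equivalent to its cohomology. The Eilenberg--Zilber theorem now gives the isomorphism. For reductive $G$, averaging over a maximal compact subgroup kills the higher group cohomology.
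\end{proof}

Thus $H^k(B\GL_m,\Omega^q)$ vanishes for $k\neq q$. For $k=q$ it consists of the symmetric polynomials of degree $q$ in $m$ variables. In particular, restriction from $\GL_{m+1}$ to $\GL_m$ is bijective on this group when $q\leq m$.

\section{The Stack of Perfect Complexes}\label{sec:perf}

\subsection{Further Notation}
Let $\cP_n\subset\Perf$ consist of the complexes whose fibers $E\otimes\C_x$ have homology only in degrees $0,\dots,n$. These are the complexes that are locally of the form $V_n\to\cdots\to V_0$ with $V_i$ free. So $\cP_0=\Vect$.

All these stacks are commutative monoids under $\oplus$. For a commutative monoid $\cX$ and a global element $a$, let $\tel_a\cX$ be the colimit of the sequence $\cX\to\cX\to\cdots$ of additions of $a$. If a monoid $S$ acts on $Y$, then $Y/S$ denotes the homotopy orbits, that is, the realization of the bar construction $Y\times S^\bullet$.

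\begin{lemma}\label{lem:cancel}
Let $n\geq1$.
\begin{enumerate}
\item On $\cP_n$ and on $\Perf$, the additions of $\O$ and of $\O[1]$ are homotopy inverse. Hence both stacks map to either telescope by a Hodge equivalence.
\item The inclusion $\cP_n\to\cP_{n+2}$ is homotopic to the double shift.
\end{enumerate}
\end{lemma}

\begin{proof}
The cone of $E\otimes s$ is a homotopy from $E\oplus E[1]$ to $0$. It lies in $\cP_{m+1}$ if $E\in\cP_m$. Taking $E=\O$ gives (1). For (2), both $E$ and $E[2]$ are homotopic to $E\oplus E[1]\oplus E[2]$.
\end{proof}

\subsection{Removing One Term of a Resolution}
The following is the key step. It replaces global resolutions by the stack of all choices of a first term.

\begin{proposition}\label{prop:key}
For $n\geq1$, the shift $E\mapsto E[1]$ induces a Hodge equivalence
\[
\tel_{\O}\cP_{n-1}\longrightarrow\tel_{\O[1]}\cP_n.
\]
\end{proposition}

\begin{proof}
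Let $\cZ$ be the stack of maps $\phi\colon V\to E$, with $V\in\Vect$ and $E\in\cP_n$, that are surjective on $H_0$ of every fiber. The long exact sequence of fiber homology shows that $\fib\phi\in\cP_{n-1}$. Conversely, for \emph{any} map $\psi\colon E'\to V$ with $E'\in\cP_{n-1}$, the map from $V$ to the cone of $\psi$ lies in $\cZ$. So $\cZ$ is also the stack of all such maps $\psi$.

Direct sum of arrows makes $\cZ$ a commutative monoid, and $\Vect$ acts on it through $W\mapsto(W\to0)$. The additive map $\phi\mapsto(\fib\phi,V)$ sends $(W\to0)$ to $(W,W)$. It is therefore equivariant for the diagonal action on $\cP_{n-1}\times\Vect$. We obtain a commutative diagram of commutative monoids
\[
\xymatrix{
&\cP_{n-1}\ar[dl]_{[1]}\ar[d]^{\sigma}\ar[dr]^{\iota}&\\
\cP_n&\cZ/\Vect\ar[l]^-{\alpha}\ar[r]_-{\beta}&(\cP_{n-1}\times\Vect)/\Vect
}
\]
where $\alpha(\phi)=E$, $\beta(\phi)=(\fib\phi,V)$, $\sigma(E')=(0\to E'[1])$ and $\iota(E')=(E',0)$. Pass to the telescopes of $\O\in\cP_{n-1}$ and of its images. By two-out-of-three, the proposition follows from three claims.

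\emph{Step 1: $\alpha$ is a Hodge equivalence.}
Let $\cM\supset\cZ$ be the stack of all maps $W\to E$ with $W\in\Vect$ and $E\in\cP_n$. For fixed $E\in\cP_n(X)$, the fiber $\cM_E$ is a commutative monoid under
\[
(W\to E)+(W'\to E)=(W\oplus W'\to E).
\]
The fiber $\cZ_E$ is a union of components of $\cM_E$, and it is stable under adding any element of $\cM_E$. Form the relative bar construction
\[
\mathcal B_k=\cZ\times_{\cP_n}\underbrace{\cM\times_{\cP_n}\cdots\times_{\cP_n}\cM}_{k}.
\]
The fiber of $|\mathcal B_\bullet|(X)\to\cP_n(X)$ over $E$ is $\cZ_E/\cM_E$.

If $\cZ_E$ has a point $z$, this fiber is contractible. Indeed, addition of $z$ factors as $\cZ_E\to\cM_E\to\cZ_E$ through maps of $\cM_E$-modules. So on orbits it factors through $\cM_E/\cM_E\simeq *$. On the orbits $\cZ_E\otimes_{\cM_E}*$ it is also homotopic to the identity, because by commutativity $z$ can be moved to the second factor. Locally a point $z$ exists, namely the map $V_0\to E$ of a local presentation. Hence $|\mathcal B_\bullet|\to\cP_n$ is an equivalence on stalks.

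The zero maps $W\to E$ define a map of monoids $\Vect(X)\to\cM_E$, which induces the given action of $\Vect$ on $\cZ$. We get a simplicial map $\cZ\times\Vect^\bullet\to\mathcal B_\bullet$ over $\cP_n$. By Lemma~\ref{lem:scaling}, each zero section $\mathcal B_{k-1}\times\Vect\to\mathcal B_k$ is a Hodge equivalence. By induction on $k$, the simplicial map is a Hodge equivalence in each degree. So is its realization, and the claim follows.

\emph{Step 2: $\beta$ is a Hodge equivalence.}
In the description of $\cZ$ by maps $\psi\colon E'\to V$, the map $\cZ\to\cP_{n-1}\times\Vect$ forgets $\psi$. It is a Hodge equivalence by Lemma~\ref{lem:scaling}. Being equivariant, it induces a Hodge equivalence in each degree of the bar constructions, and hence on orbits.

\emph{Step 3: on telescopes, $\iota$ is a stalkwise homology isomorphism.}
This is the group completion argument of \cite{MS}. Let $S$ and $Y$ be the stalks of $\Vect$ and of $\tel_\O\cP_{n-1}$ at some point. The map in question is $Y\to(Y\times S)/S$. Vector bundles are locally trivial, so $\pi_0S=\mathbb N$ is generated by $\O$. This element acts invertibly on $H_*(Y;\Z)$. Thus all of $S$ acts on $Y$ by homology isomorphisms.

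Now $(Y\times S)/S$ is the colimit of a diagram with constant value $Y$ on objects, indexed by the translation $\infty$-category of $S$ acting on itself. This category has the initial object $0$, so it is weakly contractible. After passing to chains, every arrow of the diagram is an equivalence. The colimit of chains therefore agrees with the value at $0$.
\end{proof}

\begin{theorem}\label{thm:stable}
The maps $\tel_\O\Vect\to\tel_\O\Perf\leftarrow\Perf$ are Hodge equivalences.
\end{theorem}

\begin{proof}
The second map is covered by Lemma~\ref{lem:cancel}(1). Let $n\geq1$. By that lemma and Proposition~\ref{prop:key}, the shift $\cP_n\to\cP_{n+1}$ is a Hodge equivalence. By Lemma~\ref{lem:cancel}(2), so is the inclusion $\cP_n\subset\cP_{n+2}$. Composing this with the double shift, we see that the inclusion $\cP_n\subset\cP_{n+4}[-2]$ is a Hodge equivalence. The union of
\[
\cP_1\subset\cP_5[-2]\subset\cP_9[-4]\subset\cdots
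\]
has the same stalks as $\Perf$. Hence $\cP_1\to\Perf$ is a Hodge equivalence. Proposition~\ref{prop:key} for $n=1$ now shows that the shift induces a Hodge equivalence $\tel_\O\Vect\to\tel_{\O[1]}\Perf$. Compose it with the automorphism $[-1]$ of $\Perf$.
\end{proof}

\subsection{Deligne Cohomology}
Fix $r\in\Z$, and for $m\geq0$ let
\[
j_m\colon\Vect_m\to\Perf_r,\qquad V\mapsto V\oplus\O^{r-m}.
\]
By Lemma~\ref{lem:cancel}, $j_m(V)$ is homotopic to $j_{m+1}(V\oplus\O)$.

\begin{corollary}\label{cor:limit}
For $F=\Z$ and $F=\Omega^q$, the maps $j_m$ induce isomorphisms
\[
H^k(\Perf_r,F)\cong\lim_mH^k(B\GL_m,F).
\]
The same holds for $\Perf_r\times\Perf_{r'}$ and the groups $\GL_m\times\GL_m$.
\end{corollary}

\begin{proof}
The part of $\tel_\O\Vect$ of virtual rank $r$ is the colimit of the $\Vect_m$. For $m\geq r$, the inclusion $\Vect_m\subset\Perf_m$ is homotopic to $j_m$ followed by $m-r$ additions of $\O$. Apply Theorem~\ref{thm:stable} and its product with itself. There is no $\lim^1$ term, since each tower is eventually constant by Lemma~\ref{lem:bott} and the known cohomology of $BU(m)$.
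\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:perf}}]
Corollary~\ref{cor:limit} gives $H^*(\Perf_r;\Z)=\Z[c_1,c_2,\dots]$, where $j_m^*c_p$ is the usual Chern class. It also shows that the only terms in the spectral sequence for $H^*(\Perf_r,\Omega^{<p})$ are the groups $H^q(\Perf_r,\Omega^q)$ with $q<p$, in total degree $2q$. Therefore
\begin{gather}
H^k(\Perf_r,\Omega^{<p})=0\quad\text{for }k\geq2p-1,\label{vanish}\\
j_m^*\text{ is bijective on }H^*(-,\Omega^{<p})\quad\text{for }m\geq p-1.\label{stable}
\end{gather}
The case $k\geq2p$ follows from \eqref{triangle} and \eqref{vanish}.

By Lemma~\ref{lem:bott}, $H^k(B\GL_m,\Omega^{\geq p})=0$ for $k<2p$. The holomorphic Poincar\'e lemma then gives $H^k(B\GL_m;\C)\cong H^k(B\GL_m,\Omega^{<p})$ for $k\leq2p-2$. Take $m$ large and use \eqref{stable}. In these degrees, $H^k(\Perf_r;\Z)\to H^k(\Perf_r,\Omega^{<p})$ is thus $(2\pi i)^p$ times the inclusion $H^k(BU;\Z)\subset H^k(BU;\C)$. Since $H^{2p-1}(BU;\Z)=0$, the long exact sequence of \eqref{triangle} gives the case $k<2p$.
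\end{proof}

\section{The Canonical Gerbes}\label{sec:canonical}

\subsection{Construction}
A \emph{normalized} natural gerbe in rank $r$ is a point of the homotopy fiber, over the trivial gerbe, of
\[
j_{p-1}^*\colon\Grb^{2p-2}_p(\Perf_r)\longrightarrow\Grb^{2p-2}_p(\Vect_{p-1}).
\]
These are the objects considered in Theorem~\ref{thm:gerbes}(5).

\begin{proposition}\label{prop:rigid}
The topological class defines a homotopy equivalence from the space of normalized natural gerbes in rank $r$ to the discrete group $\Z c_p$.
\end{proposition}

\begin{proof}
The $i$-th homotopy group of the fiber is the relative group $H^{2p-i}(j_{p-1},\Z(p)_D)$. By \eqref{triangle} and \eqref{stable} it equals $H^{2p-i}(j_{p-1};\Z)$. On integral cohomology, $j_{p-1}^*$ is surjective with kernel the ideal $(c_p,c_{p+1},\dots)$. This ideal is $\Z c_p$ in degree $2p$ and vanishes in lower degrees.
\end{proof}

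\begin{definition}
Let $\fG_p$ be the natural gerbe which in each rank is normalized and has topological class $c_p$. For a perfect complex $E$ on $X$, its \emph{canonical $(2p-2)$-gerbe} $\fG_p(E)$ is the pullback of $\fG_p$ along $E\colon X\to\Perf$. We put $c^D_p(E)=\DD(\fG_p(E))$ and $c^D=1+c_1^D+c_2^D+\cdots$.
\end{definition}

Coherent sheaves on a manifold are perfect by Hilbert's syzygy theorem, so the definition applies to them.

\subsection{Properties}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:gerbes}}]
Part (1) holds by construction, and (5) is Proposition~\ref{prop:rigid}. For (6), Theorem~\ref{thm:perf} gives $H^{2p}(\Perf_r,\Z(p+1)_D)=H^{2p-1}(BU;\C/\Z)=0$.

(3) By Lemma~\ref{lem:bott} and \eqref{triangle}, $c_p$ has exactly one lift to $H^{2p}(B\GL_m,\Z(p)_D)$. This lift is the universal Beilinson--Chern class, and $c_p^D$ restricts to it. Upmeier's $2$-gerbe is defined by pulling back the multiplicative gerbe on $\GL_m$ with this class for $p=2$. The determinant is a line bundle on $\Perf_r$ with $j_m^*\det=\det V$. Its topological class is therefore $c_1$, and Theorem~\ref{thm:perf} gives $\det\cong\fG_1$.

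(4) An exact triangle is the same as a map $E''[-1]\to E'$. Let $\mathcal E$ be the stack of triangles whose outer terms have ranks $r,r'$. By Lemma~\ref{lem:scaling}, the split triangles define a Hodge equivalence $\Perf_r\times\Perf_{r'}\to\mathcal E$. By Corollary~\ref{cor:limit} and Lemma~\ref{lem:bott}, the vanishing \eqref{vanish} holds for both of these stacks. So on both, $H^{2p}(-,\Z(p)_D)\to H^{2p}(-;\Z)$ is bijective. An identity between Chern classes may therefore be checked in integral cohomology, after pullback along the maps $j_m\times j_m$.

The complex $j_m(V)\oplus j_m(V')$ is homotopic to $j_{2m}(V\oplus V')$, so the Whitney formula reduces to the classical one. In particular $c^D(E[1])=c^D(E)^{-1}$. The complex $j_m(V)\otimes j_m(V')$ is a direct sum of shifted vector bundles. Thus the formulas for tensor products reduce to the classical ones for virtual bundles.

(2) We compare the class $c_p\in H^{2p}(\Perf;\Z)$ with the usual topological definition. For $F=\Z$, the proofs of Corollary~\ref{cor:limit} and of the Whitney formula apply unchanged to second countable locally compact Hausdorff spaces, ringed by the sheaf $\mathcal C$ of continuous complex functions. They give Chern classes of perfect complexes of $\mathcal C$-modules, extending those of topological vector bundles. Pull these back along $E\mapsto E\otimes_\O\mathcal C$. The result agrees with $c_p$ on every $j_m$, so it equals $c_p$. Whenever $E\otimes_\O\mathcal C$ is represented by a bounded complex of topological bundles $V_i$, we obtain $c(E)=\prod_i c(V_i)^{(-1)^i}$. This recovers the definition of \cite{AH}.

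Finally, \eqref{vanish} and \eqref{stable} remain true for the complex conjugate of $\Omega^{<p}$. So Proposition~\ref{prop:rigid} and the proof of (4) hold for $\Z(p)_{BC}$ as well.
\end{proof}

\section{Multiplicative Structure}\label{sec:mult}

A holomorphic gerbe with connection on a complex Lie group $G$ has a class in $H^3(G,\Z(2)_D)$. It admits a multiplicative structure with connection exactly when this class is in the image of the transgression
\[
\tau\colon H^4(BG,\Z(2)_D)\longrightarrow H^3(G,\Z(2)_D),
\]
see \cite[Section~5.2]{Up}. The link between connections on multiplicative gerbes and invariant forms is due to \cite{TD}. Our contribution here is the counterexample.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:mult}}]
Since $G$ is Stein, $H^k(G,\Omega^{<2})=0$ for $k\geq2$. Hence $H^3(G,\Z(2)_D)\cong H^3(G;\Z)$, and we need only decide which $x\in H^4(BG;\Z)$ lift to $\Z(2)_D$. By \eqref{triangle}, $x$ lifts if and only if its complexification comes from $H^4(BG,\Omega^{\geq2})$. Lemma~\ref{lem:bott} gives $H^k(BG,\Omega^q)=0$ for $k<q$, so
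\[
H^4(BG,\Omega^{\geq2})=H^2(BG,\Omega^2)=(S^2\fg^*)^G.
\]
The resulting map to $H^4(BG;\C)$ is the Chern--Weil map, up to a nonzero constant \cite{Bott}. This proves the criterion.

For the counterexample let $n\geq2$, and give $G=\C^2\times\GL_n$ the product
\[
(a,b,A)(a',b',A')=(a+a',\,b+b',\,e^{ab'}AA').
\]
This is a Stein group, and the inclusion of the subgroup $\GL_n$ is a homotopy equivalence. So $H^4(BG;\Z)=\Z c_1^2\oplus\Z c_2$, where $\tau(c_1^2)=0$ and $\tau(c_2)$ generates $H^3(G;\Z)=\Z$. By the isomorphism above there is a holomorphic gerbe with connection whose topological class is $\tau(c_2)$. If it were multiplicative, some $x=c_2+kc_1^2$ with $k\in\Z$ would be the Chern--Weil class of an invariant symmetric bilinear form $B$.

The commutator of $(a,0,1)$ and $(0,b,1)$ is the scalar matrix $e^{ab}$. So the identity matrix $I\in\fg$ is both central and a bracket $[\xi,\eta]$. Invariance gives
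\[
B(I,I)=B(\xi,[\eta,I])=0.
\]
By naturality, $x$ restricts to zero on the classifying space of the scalar subgroup $\C^*$. But with $u$ the generator of $H^2(B\C^*;\Z)$, this restriction is $\bigl(\binom n2+kn^2\bigr)u^2$. It is nonzero because $0<\binom n2<n^2$.
\end{proof}

\begin{remark}
The proof in \cite[Section~5.2]{Up} identifies $H^1(X,\Omega^{<2})$ with $H^1(X;\C)$ for Stein $X$, whereas this group is $\Omega^1(X)/d\O(X)$. For reductive groups the Chern--Weil map is surjective, so the criterion stated there and its use for $\GL_n$ remain valid.
\end{remark}

\section{An Application and Further Outlook}\label{sec:appl}

All manifolds are now compact, and $A^p(X)=H^{2p}(X,\Z(p)_D)$. We use the following standard facts, which also hold rationally; see \cite{EV} and \cite[Section~3]{Gri}.
\begin{enumerate}
\item[(a)] If $V$ has rank $d+1$, then $A^*(\PP(V))$ is a free $A^*(X)$-module on $1,h,\dots,h^d$, where $h=c_1^D(\O(1))$.
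\item[(b)] There are functorial Gysin maps $f_*$. They satisfy the projection formula and are compatible with the topological Gysin maps. For a smooth hypersurface $i\colon D\to X$ we have $i_*1=c_1^D(\O(D))$.
\end{enumerate}
By (b), a modification $\sigma$ satisfies $\sigma_*\sigma^*=\mathrm{id}$, so $\sigma^*$ is injective.

Let $K(X)$ be the Grothendieck ring of coherent sheaves, or equivalently of perfect complexes. For a bundle $N$ of rank $d$ put $\lambda(N)=\sum_k(-1)^k\Lambda^kN^*$. There is a universal power series $P_d(N,E)$ in the Chern classes of $N$ and $E$, with integer coefficients depending on the rank of $E$, such that
\begin{equation}\label{Pd}
c(\lambda(N)\cdot E)=1+c_d(N)P_d(N,E),
\end{equation}
see \cite{Jou} and \cite[\S15.3]{Ful}. The constant term of $P_d(N,\O)$ is $(-1)^{d-1}(d-1)!$. By Theorem~\ref{thm:gerbes}(4), the identity \eqref{Pd} holds for $c^D$ and all $E\in K(X)$.

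Let $i\colon Z\to X$ be a submanifold of codimension $d\geq1$ with normal bundle $N$. Let $q\colon P=\PP(N\oplus\O)\to Z$ be the bundle of lines, $e\colon Z\to P$ the zero section, and $Q$ the tautological quotient bundle. Then $e^*Q=N$, and $e(Z)$ is the zero locus of a regular section of $Q$. The Koszul complex gives
\begin{equation}\label{koszul}
e_*y=\lambda(Q)\cdot q^*y\qquad(y\in K(Z)).
\end{equation}
The next lemma is the usual deformation to the normal cone \cite[\S15.2]{Ful}.

\begin{lemma}\label{lem:deform}
Let $\xi\colon K(-)\to A^p(-)$ commute with pullbacks and satisfy $\xi(0)=0$. Then $\xi(i_*y)=(iq)_*\xi(e_*y)$ for all $y\in K(Z)$.
\end{lemma}

\begin{proof}
Let $M$ be the blow-up of $X\times\PP^1$ along $Z\times\infty$. Its fiber over $0$ is $X$. Its fiber over $\infty$ is the sum of $P$ and the blow-up $\tilde X$ of $X$ along $Z$. The strict transform of $Z\times\PP^1$ meets $X$ and $P$ transversally, in $Z$ and $e(Z)$, and it misses $\tilde X$. So the direct image $\tilde y\in K(M)$ of $\pr_Z^*y$ restricts to $i_*y$, $e_*y$ and $0$ on $X$, $P$ and $\tilde X$. Multiply $\xi(\tilde y)$ by both sides of
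\[
c_1^D(\O(X))=c_1^D(\O(P))+c_1^D(\O(\tilde X))
\]
and push forward along $M\to X$. The claim follows from (b).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:RR}}]
(1) We first show that $\delta=e_*1-c_d^D(Q)$ vanishes. We have $h\cdot e_*1=0$ because $e^*\O(1)$ is trivial. Also $h\cdot c^D_d(Q)=-c_{d+1}^D(q^*N\oplus\O)=0$. So $h\delta=0$. By (a), write $\delta=\sum_{j\leq d}q^*a_j\,h^j$. The coefficient $a_d\in H^0(Z;\Z)$ is zero, since $\delta$ vanishes in the integral cohomology of the fibers of $q$. Then $h\delta=0$ and (a) force all $a_j=0$.

Now \eqref{Pd}, \eqref{koszul} and the projection formula give
\[
c^D(e_*E)-1=c_d^D(Q)P_d(Q,q^*E)=e_*P_d(N,E).
\]
Apply Lemma~\ref{lem:deform} to each $c_p^D$ with $p\geq1$, and use $iqe=i$.

(2) Let $c'$ be a second such theory. Call a class in $K(X)$ \emph{good} if $c'$ and $c^D$ agree on it. The good classes form a subgroup containing all vector bundles. We prove the following by induction on $\dim D$:
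\begin{quote}
If $f\colon X\to D$ is a submersion, $V$ a vector bundle on $X$ and $y\in K(D)$, then $V\cdot f^*y$ is good.
\end{quote}
The case $f=\mathrm{id}$, $V=\O$ is the theorem. The case $\dim D=0$ is clear.

We may assume that $y$ is the class of a coherent sheaf $\mathcal F$. We use the d\'evissage of \cite{Gri}. By flattening and resolution of singularities, there is a modification $\sigma\colon D'\to D$ with $D'$ smooth such that the ordinary pullback of $\mathcal F$ is locally free modulo torsion. We may also arrange that this torsion and the higher $\mathrm{Tor}$ sheaves are supported on a divisor with smooth components $i_j\colon D_j\to D'$. Filtering these sheaves by products of the ideals of the $D_j$ gives
\[
\sigma^*y=[W]+\textstyle\sum_j i_{j*}y_j,
\]
where $W$ is a vector bundle and $y_j\in K(D_j)$. The map $X\times_DD'\to X$ is a modification of manifolds, so it is injective on $A^*$. We may therefore replace $D$ by $D'$ and assume $y=i_{j*}y_j$.

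Let $i\colon Z\to X$ be the hypersurface $f^{-1}(D_j)$ and $g\colon Z\to D_j$ the restriction of $f$. Then $V\cdot f^*y=i_*z$ with $z=V|_Z\cdot g^*y_j$. By Lemma~\ref{lem:deform}, applied to both theories, it suffices to show that $e_*z$ is good. By \eqref{koszul},
\[
e_*z=\lambda(Q)\cdot q^*(V|_Z)\cdot(gq)^*y_j.
\]
Since $gq\colon P\to D_j$ is a submersion and $\dim D_j<\dim D$, this class is good by induction. The same proof works with rational coefficients. Grivaux's classes satisfy the three hypotheses by \cite[Theorem~1.1]{Gri}.
\end{proof}

The integral classes contain information that the earlier invariants miss.

\begin{corollary}
Let $x,y$ be points of a complex torus $X$ of dimension $n$. Suppose that $x-y$ has finite order not dividing $(n-1)!$. Then $\O_x$ and $\O_y$ have the same topological Chern classes and the same rational Deligne Chern classes, but the gerbes $\fG_n(\O_x)$ and $\fG_n(\O_y)$ of weight $n$ are not isomorphic.
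\end{corollary}

\begin{proof}
By Theorem~\ref{thm:RR}(1), $c^D(\O_x)=1+(-1)^{n-1}(n-1)!\,[x]$. The Abel--Jacobi map identifies the kernel of $A^n(X)\to H^{2n}(X;\Z)$ with $X$, and $[x]-[y]$ with $x-y$ \cite[\S7]{EV}. So $c^D(\O_x)-c^D(\O_y)$ is a nonzero torsion class whose topological image is zero.
\end{proof}

Two problems are not settled here. The gerbes $\fG_p$ are characterized up to a contractible choice, but we give no closed formula for their cocycles. Also, Theorem~\ref{thm:RR} concerns embeddings only. It would be interesting to have an integral Riemann--Roch theorem for these gerbes under arbitrary proper holomorphic maps.

\end{document}
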